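\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title[Sharp decay for compressible flows with eddy diffusion]{Global stability in $H^s$, $s>3/2$, and sharp decay to all orders for the three-dimensional compressible Navier--Stokes equations with eddy diffusion}
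\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the compressible Navier--Stokes equations in $\R^3$ with shear viscosity acting only horizontally. Feng, Hong, Wang and Wu proved global existence for small $H^3$ data, and decay estimates through second order for small, localized $H^4$ data. We prove global existence and uniqueness in $H^s$ for every $s>3/2$. For localized data, with no smallness imposed on the localization norms, we then find the exact decay rates of the derivatives of the solution. For compactly supported data these reach the top order $s$. The velocity decays at the linear rates, but the density does not: its derivatives of order $k$ decay in $L^2$ like $t^{-\min\{3/4+k/2,\,5/2\}}$. Matching lower bounds hold whenever the total horizontal momentum is nonzero.
\end{abstract}

\maketitle

\section{Introduction}

Near a constant state, a fully viscous compressible fluid behaves like its linearization. Small perturbations exist for all time, and each derivative decays at the rate predicted by the Green function. This paper determines how much of that picture survives when the vertical shear viscosity is removed. The equations are
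\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P(\rho)=\mu\Delta_hu+(\mu+\zeta)\nabla\dv u,\\
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{cases}
\end{equation}
for $x=(x_h,x_3)\in\R^2\times\R$, with $(\rho,u)\to(\bar\rho,0)$ at infinity. Here $\Delta_h=\partial_1^2+\partial_2^2$, the constants $\bar\rho$, $\mu$ and $\mu+\zeta$ are positive, and $P$ is smooth with $P'>0$.

\medskip
\noindent\textbf{Background and earlier work.}
With full viscosity, the small-data theory is due to Matsumura and Nishida \cite{MN}, and to Danchin \cite{Da} in critical spaces. Optimal decay was studied in \cite{Po,HZ}, and without smallness of the low-frequency norms in \cite{GW,XX}. For incompressible fluids with horizontal viscosity, see \cite{CDGG,Pa} for well-posedness and \cite{JWY} for decay. In that setting Xu and Zhang \cite{XZ} found that the vertical velocity decays faster than the horizontal one, and Fujii \cite{Fu} identified the asymptotic profiles.

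Our starting point is the work of Feng, Hong, Wang and Wu \cite{FHWW} on \eqref{NS}. They construct global solutions for data that are small in $H^N$, where $N\ge3$ is an integer. They also prove the decay rates listed in the table below, assuming that the data are small in $H^4\cap L^1$ and that $u_0,\partial_3u_0,\partial_3^2u_0$ are small in $L^2_{x_3}L^1_{x_h}$. The half-space problem is studied in \cite{GPWY}.

The closest later result, by the same authors \cite{FHWW2}, concerns the heat-conducting version of \eqref{NS} with small $H^2$ data. When the localization norms are also small, they obtain the linear rates for two derivatives of the compressible variables and for three horizontal derivatives of $u$, the rate $t^{-1/2}$ for $\partial_3u$, and Gaussian profiles. For $\partial_3^2u_h$ they obtain convergence to zero without a rate. They also construct particular $H^2$ data for which third derivatives of the temperature or of the potential velocity decay more slowly than in the linear theory.

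\medskip
\noindent\textbf{Notations.}
We write $\|\cdot\|$ and $(\cdot\,,\cdot)$ for the norm and inner product of $L^2(\R^3)$, $\hat f=\cF f=\int e^{-ix\cdot\xi}f\dd x$, and $\jb a=(1+|a|^2)^{1/2}$. The multipliers $\Lambda,\Lambda_h,\Lambda_3$ have symbols $|\xi|,|\xi_h|,|\xi_3|$. The Leray projection is $\PP$, and $\QQ=I-\PP$. We abbreviate $L^p_vL^{p'}_h=L^p(\R_{x_3};L^{p'}(\R^2_{x_h}))$ for any exponents $p,p'$, and likewise in the other order. Finally,
\[
\cX=L^\infty_vL^2_h,\qquad
\|f\|_\cY=\operatorname*{ess\,sup}_{\xi_h}\|\hat f(\xi_h,\cdot)\|_{L^2(\R)}\lesssim\|f\|_{L^2_vL^1_h}\le\|f\|_{L^1_hL^2_v}.
\]
All constants may depend on $\bar\rho,\mu,\zeta,P$ and on the regularity indices.

\begin{theorem}\label{thm1}
Let $s\ge s_0>3/2$ be real numbers. There is $\delta_0>0$ with the following property. If $(\rho_0-\bar\rho,u_0)\in H^s$ and $\|(\rho_0-\bar\rho,u_0)\|_{H^{s_0}}\le\delta_0$, then \eqref{NS} has a unique global solution such that $\frac12\bar\rho\le\rho\le\frac32\bar\rho$, $(\rho-\bar\rho,u)\in C([0,\infty);H^s)$ and
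\[
\sup_{t\ge0}\|(\rho-\bar\rho,u)\|_{H^s}^2+\int_0^\infty\big(\|\nabla\rho\|_{H^{s-1}}^2+\|(\nabla_hu,\dv u)\|_{H^s}^2\big)\dd t\lesssim\|(\rho_0-\bar\rho,u_0)\|_{H^s}^2 .
\]
\end{theorem}

\begin{theorem}\label{thm2}
Let $s\ge r\ge s_0>3/2$. There is $\delta_1\in(0,\delta_0]$ with the following property. Suppose that $(\rho_0-\bar\rho,u_0)\in H^s\cap L^1$, that $\|(\rho_0-\bar\rho,u_0)\|_{H^{s_0}}\le\delta_1$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $r<s-1$ and $\jb{\Lambda_3}^ru_0\in\cY$;
\item[(b)] $\jb{\Lambda_3}^{r-1}\curl u_0\in L^1_hL^2_v$.
\end{enumerate}
Then, for real $j,k\ge0$ and a constant $C$ depending on the data,
\begin{align}
\|\Lambda_h^j\Lambda_3^ku(t)\|&\le C\jb t^{-\frac12-\frac j2},&& j+k\le r,\label{r1}\\
\|\Lambda_h^ju_3(t)\|&\le C\jb t^{-\frac34-\frac j2},&& j\le r,\label{r2}\\
\|\Lambda^k(\rho-\bar\rho)(t)\|+\|\Lambda^{k-1}\dv u(t)\|&\le C\jb t^{-\min\{\frac34+\frac k2,\,\frac52\}},&& k\le r.\label{r3}
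\end{align}
\end{theorem}

\begin{theorem}\label{thm3}
In Theorem \ref{thm2}, assume also that $\int\rho_0u_{0,h}\dd x\ne0$. Then, for large $t$, lower bounds of the same order hold in \eqref{r1}, in \eqref{r2}, and for the density term in \eqref{r3}, over the whole range of indices. They hold for the divergence term when $k\le\min\{r,7/2\}$. In particular,
\[
\|\Lambda^k(\rho-\bar\rho)(t)\|\sim t^{-5/2}\qquad\text{for }\ 7/2\le k\le r .
\]
\end{theorem}

Theorem \ref{thm1} as stated is false for $s_0\le3/2$, since smallness in $H^{s_0}$ then gives no pointwise control of $\rho_0$. We do not treat the Besov endpoint. In Theorem \ref{thm2} only the $H^{s_0}$ norm is small. Every compactly supported $H^s$ perturbation satisfies (b) with $r=s$, so for such data no derivative is lost.

The hypotheses of \cite[Theorem 1.2]{FHWW} imply (a) with $s=4$ and $r=2$. The rates that change are the following.
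\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cccccc}
&$\rho-\bar\rho$&$\nabla\rho,\ \dv u$&$\nabla^2\rho,\ \nabla\dv u$&$\nabla_h^2u$&$\partial_3^2u$&$u_3$\\ \hline
\cite{FHWW}&$t^{-3/4}\log t$&$t^{-1}$&$t^{-1}$&$t^{-16/15}$&$t^{-1/2}\log t$&$t^{-1/2}$\\
Theorem \ref{thm2}&$t^{-3/4}$&$t^{-5/4}$&$t^{-7/4}$&$t^{-3/2}$&$t^{-1/2}$&$t^{-3/4}$
\end{tabular}
\end{center}
The linearized density decays like $t^{-3/4-k/2}$ for every $k$. By Theorem \ref{thm3}, this prediction fails at each order $k>7/2$ for every sufficiently small $C_c^\infty$ perturbation with nonzero horizontal momentum. We do not claim that the bound for $\dv u$ is sharp in that range. The results of \cite{FHWW2} concern a different system and require less vertical localization, so they are not contained in ours.

\medskip
\noindent\textbf{Strategy of the proof.}
As in \cite{FHWW}, the identity $\partial_3u_3=\dv u-\dv_hu_h$ puts $\nabla u_3$ among the dissipated quantities. The only nonlinear term without a dissipated factor is then $u_3\partial_3u_h$. Up to harmless terms it is a divergence-free field, so it does not force the acoustic variables.

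We prove one energy inequality containing a horizontal length $\ell$. The choice $\ell=1$ gives Theorem \ref{thm1}, and $\ell\sim\sqrt t$ gives the decay of horizontal derivatives. To start the decay without smallness in $L^1$, we couple Fourier splitting \cite{Sc} with a scale-invariant estimate of $u_3$ in $L^2_t\cX$. To reach the top vertical order, we keep $u_3\partial_3$ in the linear part of the vorticity equation and apply a maximum principle to the adjoint problem. Finally, at vertical frequencies of size one the density is asymptotic to the incompressible pressure of the shear flow, which has size $t^{-5/2}$.

The vertical kernel of $\PP$ and the nonlinearly corrected profile of $u_h$ go back to \cite{Fu}. The variable $\log\rho$, and bounds for $u_3$ in $\cX$ and for $\nabla_hu_3$ in $L^\infty$, appear in \cite{FHWW2}. That paper also keeps $u_3\partial_3$ in the evolution, and handles it by characteristics to estimate one vertical derivative.

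\medskip
\noindent\textbf{Organization.}
Section \ref{s2} contains product and commutator estimates. Theorem \ref{thm1} is proved in Section \ref{s3}. Section \ref{s4} treats the linearized system, and Sections \ref{s5} and \ref{s6} prove Theorems \ref{thm2} and \ref{thm3}.

\section{Preliminaries}\label{s2}

For $\ell\ge1$, let $Z$ be the multiplier with symbol $(\ell^2|\xi_h|^2+\xi_3^2)^{1/2}$, and put $\|f\|_\sigma=\|\jb Z^\sigma f\|$. For $\ell=1$ this is the $H^\sigma$ norm. Constants never depend on $\ell$. We write $f^\sharp=\cF^{-1}|\hat f|$. We fix a smooth radial Fourier cutoff $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$.

The Kato--Ponce inequality \cite{GO} states that $\|\Lambda^k(fh)\|\lesssim\|f\|_{L^\infty}\|\Lambda^kh\|+\|\Lambda^kf\|_{L^p}\|h\|_{L^{p'}}$ for $k>0$ and $(p,p')=(2,\infty)$ or $(6,3)$. With Sobolev embedding it gives
\begin{equation}\label{KP}
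\|fh\|_{H^{\sigma-1}}\lesssim\|f\|_{L^\infty}\|h\|_{H^{\sigma-1}}+\|\Lambda^\sigma f\|\,\|h\|_{H^{1/2}},\qquad\sigma>1 .
\end{equation}
We also use the composition estimate \cite[Chapter 2]{BCD}, which is invariant under dilation of $x_h$. If $F$ is smooth, $F(0)=0$, $|q|\le1$ and $k\ge0$, then
\begin{equation}\label{Mo}
\|Z^kF(q)\|\lesssim\|Z^kq\|,\qquad\text{and}\quad\|Z^kF(q)\|\lesssim\|q\|_{L^\infty}\|Z^kq\|\ \text{ if }F'(0)=0 .
\end{equation}

\begin{lemma}
For any $\sigma\ge s_0>3/2$,
\begin{gather}
\|\hat f\|_{L^1}\lesssim\ell^{-1}\|f\|_{s_0},\qquad\|\cF(Zf)\|_{L^1}\lesssim\ell^{-1}\|f\|_{s_0}+\|\nabla_hf\|_{s_0},\label{p1}\\
\|fh\|\lesssim\|f\|_{s_0-1}\big(\ell^{-1}\|h\|+\|\nabla_hh\|\big),\label{p2}\\
\|fh\|_{\sigma-1}\lesssim\ell^{-1}\big(\|f\|_{s_0}\|h\|_{\sigma-1}+\|f\|_\sigma\|h\|_{s_0-1}\big),\label{p3}\\
\int|fhw|\dd x\lesssim\|f\|_\cX\big(\|h\|\|\nabla_hh\|\|w\|\|\nabla_hw\|\big)^{\frac12},\quad
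\|f\|_\cX\lesssim\min\{\|f\|_{s_0-1},\|(f,\partial_3f)\|\}.\label{p4}
\end{gather}
If $m=m(Z)$ with $|m'(z)|\lesssim z^{\sigma-1}$, then, pointwise in $\xi$,
\begin{equation}\label{com}
|\cF([m,f]h)|\lesssim\cF\big((Z^\sigma f)^\sharp h^\sharp+(Zf)^\sharp(Z^{\sigma-1}h)^\sharp\big).
\end{equation}
In particular, for $\ell=1$,
\begin{equation}\label{tr}
\|[m,u]\cdot\nabla h\|\lesssim\|(u,\nabla_hu)\|_{H^\sigma}\|h\|_{H^\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{p4} follows from Ladyzhenskaya's inequality in $x_h$ and Sobolev's inequality in $x_3$. For the others, the substitution $x_h=\ell y$ reduces matters to $\ell=1$. With $\epsilon=s_0-3/2$ we have $\jb\xi^{2s_0-2}\ge\jb{\xi_3}^{1+\epsilon}\jb{\xi_h}^{\epsilon}$. Hence $|\xi|\jb\xi^{-s_0}\jb{\xi_h}^{-1}\in L^2$, and Cauchy--Schwarz gives \eqref{p1}. The same inequality shows that $H^{s_0-1}\subset L^\infty_vL^p_h$ for some $p>2$. Since $H^1(\R^2)\subset L^{2p/(p-2)}$, this gives \eqref{p2}. Estimate \eqref{p3} follows from \eqref{KP}. The bound
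\[
|m(|\xi|)-m(|\eta|)|\lesssim|\xi-\eta|^\sigma+|\xi-\eta||\eta|^{\sigma-1}
\]
gives \eqref{com}. Applying \eqref{p2} and \eqref{p1} to its two terms gives \eqref{tr}.
\end{proof}

For functions of time on an interval $[0,t_1]$, set
\[
J_t=[\tfrac{t-1}2,t]\cap[0,\infty),\qquad[h]_\beta=\sup_{t\le t_1}\jb t^\beta\|h\|_{L^2(J_t)} .
\]
Given $t\le t_1$, let $I_n=[n,n+1]\cap[0,t]$ for integers $0\le n<t$. Cauchy--Schwarz on dyadic blocks gives
\begin{equation}\label{dy}
\int_0^t|h|\dd\tau\le\sum_{n<t}\|h\|_{L^2(I_n)}\le C_\beta[h]_\beta\jb t^{\max\{\frac12-\beta,0\}},\qquad\beta\ne\tfrac12 .
\end{equation}

\section{Global existence for the nonlinear system}\label{s3}

By a change of units we may assume $\bar\rho=\mu=P'(1)=1$. Put $\nu=\mu+\zeta$, $\cL=\Delta_h+\nu\nabla\dv$, $q=\log\rho$ and $U=(q,u)$. By \eqref{Mo}, $\|\Lambda^kq\|\sim\|\Lambda^k(\rho-1)\|$ as long as $|\rho-1|\le\frac12$, so it suffices to work with $q$. The system becomes
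\begin{equation}\label{sys}
\begin{cases}
q_t+\dv u=S_1:=-u\cdot\nabla q,\\
u_t+\nabla q-\cL u=S_2:=-u\cdot\nabla u+g\,\cL u-\nabla\Phi(q),
\end{cases}
\end{equation}
where $g=e^{-q}-1$, $\Phi'(q)=P'(e^q)-1$ and $\Phi(0)=0$. We split $S=(S_1,S_2)$ as
\begin{equation}\label{split}
S=R-(0,V[u]),\qquad V[u]=\big(\partial_3(u_3u_h),\,-\dv_h(u_3u_h)\big),\qquad\dv V[u]=0 .
\end{equation}
The term $u_3\partial_3u_h$ cancels in $R=(R_1,R_2)$. Since $\partial_3u_3=\dv u-\dv_hu_h$, each term of $R$ is the product of a component of $(u,g,\Phi'(q))$ and a component of
\[
\cG=(\nabla q,\nabla_hu,\dv u,\cL u).
\]
Define
\begin{gather*}
E_\sigma=\|U\|_\sigma,\qquad D_\sigma^2=\|\nabla_hu\|_\sigma^2+\|\dv u\|_\sigma^2+\|\nabla q\|_{\sigma-1}^2,\\
\cE_\sigma=\|U\|^2+\|Z^\sigma U\|^2+\kappa\big(\jb Z^{\sigma-1}u,\jb Z^{\sigma-1}\nabla q\big),
\end{gather*}
where $\kappa>0$ is small, so that $\cE_\sigma\sim E_\sigma^2$. For $\sigma\ge s_0$ we have
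\begin{equation}\label{good}
\|\cG\|_{\sigma-1}+\|\nabla u_3\|_\sigma\lesssim D_\sigma,\qquad\|Zq\|_{\sigma-1}\le\min\{E_\sigma,\ell D_\sigma\},
\end{equation}
and, by \eqref{Mo} and \eqref{p3},
\begin{equation}\label{Rest}
\|R\|_{\sigma-1}+\|\dv_h(u_3u_h)\|_{\sigma-1}\lesssim\ell^{-1}(E_{s_0}D_\sigma+E_\sigma D_{s_0}).
\end{equation}

\begin{lemma}\label{energy}
Let $\sigma\ge s_0$, and let $U$ solve \eqref{sys} on a bounded time interval with $E_\sigma\in L^\infty_t$, $D_\sigma\in L^2_t$ and $|q|\le1$. Then $U$ is continuous in $H^\sigma$, $\cE_\sigma$ is absolutely continuous, and
\begin{equation}\label{en}
\frac{\mathrm d}{\mathrm dt}\cE_\sigma+cD_\sigma^2\lesssim\ell\cN,\qquad\cN:=E_{s_0}D_\sigma^2+D_{s_0}E_\sigma D_\sigma .
\end{equation}
For $\ell=1$ we also have $\frac{\mathrm d}{\mathrm dt}\cE_0+cD_0^2\lesssim D_{s_0}E_0D_0$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Order zero.} In this step $\ell=1$. Integration by parts gives
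\[
|(S,U)|\lesssim\int|\dv u||U|^2+\int|q||\cL u||u| .
\]
Put $\widetilde U=(\chi q,u)$ and $q^>=(1-\chi)q$. Then $\|\nabla_h\widetilde U\|\lesssim D_0$ and $\|q^>\|\lesssim\min\{E_0,D_0\}$. By \eqref{p4}, \eqref{p1} and \eqref{p2},
\[
|(S,U)|\lesssim\int|\cG||\widetilde U|^2+\|\dv u\|_{L^\infty}\|q^>\|^2+\|q^>\|D_{s_0}(E_0+D_0)\lesssim D_{s_0}E_0D_0 .
\]
This quantity is bounded by $\cN$, whichever $\ell\ge1$ is used in $\cN$.

\textbf{Step 2. Order $\sigma$.} Let $m=Z^\sigma\jb{\epsilon Z}^{-1}$. Since $U_t\in L^2_tH^{\sigma-1}$,
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|mU\|^2+\|m\nabla_hu\|^2+\nu\|m\dv u\|^2=(mS,mU).
\]
We bound the four terms on the right uniformly in $\epsilon$.

First,
\[
(m(u\cdot\nabla u),mu)=-\tfrac12\int\dv u\,|mu|^2+([m,u_h]\cdot\nabla_hu+[m,u_3]\partial_3u,mu).
\]
By \eqref{com} this is controlled by the integrals $\int|f^\sharp h^\sharp(Z^\sigma u)^\sharp|$, where $(f,h)$ runs over
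\[
(\dv u,Z^\sigma u),\quad(\nabla_hu,Z^\sigma u),\quad(Zu_3,Z^{\sigma-1}\partial_3u),\quad(Z^{\sigma-1}\nabla_hu,Zu),\quad(Z^\sigma u_3,\partial_3u).
\]
For the first three pairs, $\|(f,\partial_3f)\|\lesssim\ell D_{s_0}$ and $\|h\|\|\nabla_hh\|\lesssim E_\sigma D_\sigma$. For the last two, the same bounds hold with $s_0$ and $\sigma$ exchanged. Thus \eqref{p4} bounds each integral by $C\ell\cN$.

Second, \eqref{com}, \eqref{p1} and \eqref{p2} give
\[
|(m(u\cdot\nabla q),mq)|\lesssim\Big(\ell^{-1}D_{s_0}E_\sigma+D_{s_0}(\ell^{-1}E_\sigma+D_\sigma)+(\ell^{-1}E_{s_0}+D_{s_0})D_\sigma\Big)\|Z^\sigma q\|\lesssim\cN,
\]
where the last step uses \eqref{good}.

Third, write $m(g\cL u)=g\cL mu+[m,g]\cL u$. We integrate by parts in the first term and apply \eqref{com} to the second. Then \eqref{p2}, \eqref{Mo} and \eqref{good} give
\[
|(m(g\cL u),mu)|\lesssim\|g\|_{L^\infty}D_\sigma^2+\big(\|Zq\|_{s_0-1}D_\sigma+\|Z^\sigma q\|D_{s_0}\big)(\ell^{-1}E_\sigma+D_\sigma)\lesssim\cN .
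\]

Fourth, $|(m\Phi(q),m\dv u)|\lesssim\|q\|_{L^\infty}\|Z^\sigma q\|D_\sigma\lesssim\cN$.

It follows that $|\frac{\mathrm d}{\mathrm dt}\|mU\|^2|$ has an integrable majorant independent of $\epsilon$. Letting $\epsilon\to0$, we see that $\|Z^\sigma U\|^2$ is absolutely continuous and obeys the same estimate. Together with weak continuity, this gives continuity in $H^\sigma$.

\textbf{Step 3. Dissipation of the density.} We use the cross term of \cite{MN,FHWW}. Let $(\cdot\,,\cdot)_*$ be the inner product of $\|\cdot\|_{\sigma-1}$. Since $V[u]$ is orthogonal to gradients,
\[
\tfrac{\mathrm d}{\mathrm dt}(u,\nabla q)_*+\|\nabla q\|_{\sigma-1}^2=(\cL u,\nabla q)_*+\|\dv u\|_{\sigma-1}^2+(R_2,\nabla q)_*-(R_1,\dv u)_* .
\]
The last two terms are $O(\cN)$ by \eqref{Rest}. For $\sigma=0$ and $\ell=1$ we use instead $\|R\|_{H^{-1}}\lesssim\|U\|\|\cG\|_{L^3}\lesssim E_0D_{s_0}$. Multiplying by a small $\kappa$ and adding Steps 1 and 2 (only Step 1 if $\sigma=0$) proves the lemma.
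\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\ell=1$. Apply the projection onto $\{|\xi|\le n\}$ to the data and to $S$. This gives an ordinary differential equation in $L^2$, whose solution $U^n$ satisfies Lemma \ref{energy} with the same proof. If $\delta_0$ is small, \eqref{en} with $\sigma=s_0$ and a continuity argument give
\begin{equation}\label{small}
\sup_tE_{s_0}+\|D_{s_0}\|_{L^2(0,\infty)}\lesssim\delta:=\|U_0\|_{H^{s_0}} .
\end{equation}
Young's inequality then turns Lemma \ref{energy} into
\begin{equation}\label{tame}
\tfrac{\mathrm d}{\mathrm dt}\cE_\sigma+cD_\sigma^2\lesssim D_{s_0}^2\cE_\sigma
\end{equation}
for $\sigma=0$ and for any given $\sigma\in[s_0,s]$, provided $\delta$ is small. Gronwall's inequality gives the $H^s$ bound.

By \eqref{split} and \eqref{Rest}, $\partial_tU^n$ is bounded in $L^2_{\rm loc}(H^{s-1})$. The Aubin--Lions lemma gives a subsequence converging locally uniformly in $(t,x)$, while $\nabla U^n$ and $\cL u^n$ converge weakly. The limit solves \eqref{sys} and satisfies the same bounds. Lemma \ref{energy} applies to it, and gives both continuity in $H^s$ and \eqref{tame}.

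For uniqueness, let $U'$ be another solution with $E'_{s_0}\in L^\infty_{\rm loc}$ and $D'_{s_0}\in L^2_{\rm loc}$. Put $\dot U=U-U'$ and $d^2=\|\nabla_h\dot u\|^2+\nu\|\dv\dot u\|^2$. Then
\begin{align*}
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|\dot U\|^2+d^2={}&\tfrac12\int\dv u\,|\dot U|^2-(\dot u\cdot\nabla U',\dot U)+(g\cL\dot u,\dot u)\\
&+((e^{-q}-e^{-q'})\cL u',\dot u)+(\Phi(q)-\Phi(q'),\dv\dot u).
\end{align*}
We integrate by parts in the third term and use \eqref{p2} with $h=\dot u$. The right side is then at most $(C\delta+\frac12)d^2+C'(1+D_{s_0}+D'_{s_0})^2\|\dot U\|^2$. Hence $\dot U=0$.
\end{proof}

\section{Estimates for the linearized system}\label{s4}

Let $G(t)$ be the semigroup of \eqref{sys} with $S=0$. Put
\[
v=\PP u,\qquad W=(q,\QQ u).
\]
On $v$ the semigroup acts as $e^{t\Delta_h}$. On $W$, in the variables $(\hat q,\hat d)$ with $d=\Lambda^{-1}\dv u$, it acts as $e^{tB(\xi)}$, where
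\[
B(\xi)=\begin{pmatrix}0&-|\xi|\\|\xi|&-\alpha(\xi)\end{pmatrix},\qquad\alpha(\xi)=|\xi_h|^2+\nu|\xi|^2 .
\]
The third row of the symbol of $\PP$ is $|\xi|^{-2}(-\xi_3\xi_h,|\xi_h|^2)$, and its length is $|\xi_h|/|\xi|$. If a tilde denotes the Fourier transform in $x_h$, then
\begin{equation}\label{ker}
\widetilde{(\PP f)}_3(\xi_h,x_3)=\frac12\int_\R e^{-|\xi_h||x_3-z|}\big(|\xi_h|\tilde f_3-i\sgn(x_3-z)\,\xi_h\cdot\tilde f_h\big)(\xi_h,z)\dd z .
\end{equation}
We write $[\,\cdot\,]_u$ and $[\,\cdot\,]_{u_3}$ for the indicated components.

\begin{lemma}
We have $|\hat G(t,\xi)|\le1$ and, for $1\le p\le2$,
\begin{gather}
|e^{tB(\xi)}|\lesssim e^{-ct\min\{1,|\xi|^2\}},\label{l1}\\
\Big\|\nabla_h\int_a^t[G(t-\tau)F(\tau)]_u\dd\tau\Big\|\lesssim\|F\|_{L^2(a,t;L^2)},\label{l2}\\
\|\chi[G(t)F]_{u_3}\|_\cX\lesssim\jb t^{-\frac1p}\|F\|_{L^1_vL^p_h},\qquad\|\chi\nabla_he^{t\Delta_h}F\|_\cX\lesssim\jb t^{-\frac1p}\|F\|_{L^\infty_vL^p_h}.\label{l3}
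\end{gather}
Estimate \eqref{l2} also holds for $e^{t\Delta_h}$. For fixed $\eta\ne0$, as $t\to\infty$,
\begin{equation}\label{l4}
e^{tB(\eta/\sqrt t)}=e^{-\alpha(\eta)/2}\begin{pmatrix}\cos(\sqrt t|\eta|)&-\sin(\sqrt t|\eta|)\\ \sin(\sqrt t|\eta|)&\cos(\sqrt t|\eta|)\end{pmatrix}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Linear solutions satisfy $\frac{\mathrm d}{\mathrm dt}|\hat U|^2+2|\xi_h|^2|\hat u|^2\le0$. This gives $|\hat G|\le1$, and \eqref{l2} follows by Cauchy--Schwarz in $\tau$ for each $\xi$. The bound \eqref{l1} is in \cite[Section 4]{FHWW}. It also follows by differentiating $|\hat q|^2+|\hat d|^2-\kappa|\xi|\jb\xi^{-2}\operatorname{Re}(\hat q\overline{\hat d})$.

For $t\le1$, \eqref{l3} follows from Bernstein's inequalities. For $t\ge1$, its second estimate is the two-dimensional heat estimate, because $\chi$ is bounded on $\cX$. For the first, take the inverse Fourier transform in $\xi_3$ of the symbol. The result is $O(t^{-1/2}e^{-ct|\xi_h|^2})$, uniformly in $x_3$. This follows from \eqref{l1} for the truncated acoustic part. It follows from \eqref{ker} for the solenoidal part, to which we apply $\chi$ afterwards. We conclude by Minkowski's inequality and the heat estimate from $L^p_h$ to $L^2_h$.

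Finally, $K_t=tB(\eta/\sqrt t)+\frac12\alpha(\eta)I$ satisfies $K_t^2=-\vartheta^2I$ with $\vartheta=(t|\eta|^2-\alpha(\eta)^2/4)^{1/2}=\sqrt t|\eta|+o(1)$. Thus $e^{K_t}=\cos\vartheta\,I+\vartheta^{-1}\sin\vartheta\,K_t$, which gives \eqref{l4}.
\end{proof}

\section{Nonlinear decay to the constant state}\label{s5}

We assume the hypotheses of Theorem \ref{thm2}. By \eqref{split},
\begin{equation}\label{Du}
U(t)=G(t)U_0+\int_0^tG(t-\tau)R\dd\tau-\Big(0,\int_0^te^{(t-\tau)\Delta_h}V[u]\dd\tau\Big).
\end{equation}
The last term does not contribute to $W$. The number $C_0=1+\|U_0\|_{L^1}+\|\PP u_0\|_\cY$ is finite. In case (b), this follows from $u_0\in L^1$ for $|\xi_3|\le1$ and from the vorticity for $|\xi_3|\ge1$. We take $\ell=1$ until Section \ref{ss3}.

\subsection{A first decay estimate}

\begin{lemma}\label{FS}
There is $K\ge1$ such that, for $\sigma\in\{0,r\}$, $0\le\beta\le\frac12$ and $t_1\ge K^2$,
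\[
\sup_{t\le t_1}\jb t^\beta E_\sigma+[D_\sigma]_\beta\lesssim E_\sigma(0)+\sup_{K^2\le t\le t_1}t^\beta L_\sigma(t),
\]
where $L_\sigma(t)=\|\jb\xi^\sigma\hat v\|_{L^2(|\xi_h|\le K/\sqrt t)}+\|\hat W\|_{L^2(|\xi|\le K/\sqrt t)}$. The constants do not depend on the data.
\end{lemma}

\begin{proof}
For $t\ge K^2$ we have $\cE_\sigma\lesssim L_\sigma^2+tK^{-2}D_\sigma^2$. If $K$ is large, \eqref{tame} therefore gives
\[
\tfrac{\mathrm d}{\mathrm dt}(t^2\cE_\sigma)+ct^2D_\sigma^2\lesssim tL_\sigma^2+D_{s_0}^2t^2\cE_\sigma .
\]
Apply Gronwall's inequality to this for $t\ge K^2$, and to \eqref{tame} for $t\le K^2$.
\end{proof}

\begin{lemma}\label{first}
If $\delta_1$ is small, then $\|U(t)\|\lesssim C_0\jb t^{-2/5}$. Moreover,
\begin{equation}\label{int}
\|U\|\|\cG\|+\|u_3\|_\cX\|u\|_{H^1}\in L^1(0,\infty),\qquad\|\chi u_3\|_\cX\in L^p(0,\infty)\ \text{ for all }p>1 .
\end{equation}
In particular, $R\in L^1(0,\infty;L^1)$ and $u_3u_h\in L^1(0,\infty;L^2_vL^1_h)$.
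\end{lemma}

\begin{proof}
Let $\beta=2/5$, fix $t_1<\infty$, and set
\[
A=\sup_{t\le t_1}\jb t^\beta E_0+[D_0]_\beta,\qquad A'=\big[\|u_3\|_\cX\big]_\beta .
\]
Since $|S|\lesssim|U||\cG|+|u_3||\partial_3u|$, we have $\|S\|_\cY\lesssim E_0D_{s_0}+\delta\|u_3\|_\cX$. Duhamel's formula, \eqref{dy} and \eqref{small} give
\[
L_0(t)\lesssim t^{-\frac12}\Big(C_0+\int_0^t\|S\|_\cY\dd\tau\Big)\lesssim t^{-\beta}\big(C_0+\delta(A+A')\big).
\]
By Lemma \ref{FS},
\begin{equation}\label{A}
A\lesssim C_0+\delta(A+A').
\end{equation}

We turn to $A'$. First, $\|(1-\chi)u_3\|_\cX\lesssim\|\nabla u_3\|\lesssim D_0$. For the low frequencies, put $n_p=\|R\|_{L^1_vL^p_h}+\|u_3u_h\|_{L^\infty_vL^p_h}$. Then
\[
n_1\lesssim E_0D_{s_0}+\delta\|u_3\|_\cX,\qquad
n_{4/3}\lesssim(E_0D_0)^{\frac12}D_{s_0}+(E_{s_0}D_{s_0})^{\frac12}\|u_3\|_\cX .
\]
For the second bound, place $(\chi q,u)$ in $L^2_vL^4_h$ against $\cG\in L^2$, place $(1-\chi)q$ in $L^2$ against $\cG\in L^2_vL^4_h$, and place $u_h$ in $L^\infty_vL^4_h$ against $u_3\in\cX$. For $t\ge3$ and $t'\in J_t$, \eqref{Du} and \eqref{l3} give
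\[
\|\chi u_3(t')\|_\cX\lesssim t^{-1}\Big(C_0+\int_0^{t/4}n_1\dd\tau\Big)+\int_{t/4}^{t'}(t'-\tau)^{-\frac34}n_{4/3}\dd\tau .
\]
By the Hardy--Littlewood--Sobolev inequality, convolution with $|\tau|^{-3/4}$ maps $L^{4/3}(\R)$ to $L^2(\R)$. By H\"older's inequality, $\|n_{4/3}\|_{L^{4/3}(t/4,t)}\lesssim\delta(A+A')t^{-\beta}$. Using \eqref{dy} for the integral of $n_1$, we obtain
\[
A'\lesssim C_0+A+\delta(A+A').
\]
The constants here and in \eqref{A} are independent of $C_0$ and $t_1$. Hence $A+A'\lesssim C_0$ once $\delta$ is below a threshold that does not depend on $C_0$.

By interpolation, $\|\cG\|\lesssim D_1\lesssim D_0^{1/3}D_{s_0}^{2/3}$ and $\|u\|_{H^1}\lesssim E_0^{1/3}$. The first function $h$ in \eqref{int} therefore has $[h]_{4\beta/3}$ bounded independently of $t_1$. Since $4\beta/3>1/2$, it is integrable by \eqref{dy}. Finally $n_1\lesssim h$, and \eqref{l3} gives
\[
\|\chi u_3(t)\|_\cX\lesssim C_0\jb t^{-1}+\int_0^t\jb{t-\tau}^{-1}h(\tau)\dd\tau .
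\]
Young's inequality completes the proof.
\end{proof}

From now on, constants may depend on the data.

\subsection{Estimates of the vertical derivatives}

\begin{lemma}\label{vert}
We have $\|U(t)\|_{H^r}\lesssim\jb t^{-1/2}$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Reduction.} We shall show that, for some $\epsilon>0$ and all $t\ge K^2$,
\begin{equation}\label{Sig}
t^{\frac12}L_r(t)\lesssim1+\Sigma(t),\qquad\Sigma(t)=\sum_{n<t}\Big(\sup_{I_n}E_r+\jb n^{-\epsilon}\Big)\|D_r\|_{L^2(I_n)} .
\end{equation}
This implies the lemma. Indeed, let $\beta<1/2$ and $A_\beta=\sup_{t\le t_1}\jb t^\beta E_r+[D_r]_\beta$. For any integer $n_0\ge1$, Cauchy--Schwarz and \eqref{dy} give
\[
\Sigma(t)\le C(n_0)+C_\beta\big(\|D_r\|_{L^2(n_0,\infty)}+n_0^{-\epsilon}\big)A_\beta\jb t^{\frac12-\beta}.
\]
For large $n_0$, Lemma \ref{FS} then bounds $A_\beta$ independently of $t_1$. Choosing $\beta>\max\{\frac14,\frac12-\epsilon\}$, we find that $\Sigma$ is bounded. We then apply Lemma \ref{FS} with $\beta=1/2$.

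By \eqref{Du} and Lemma \ref{first}, the contributions to $L_r$ of $W$, and of the part of $v$ with $|\xi_3|\le1$, are $O(t^{-1/2})$. Put $\omega=\curl u$, $\mathsf J=\jb{\Lambda_3}^{r-1}$ and $w=\mathsf J\omega$. Since $|\hat\omega|=|\xi||\hat v|$, it remains to prove
\begin{equation}\label{wgoal}
\|\mathbf 1_{\{\Lambda_h\le1\}}w(t)\|_\cY\lesssim1+\Sigma(t).
\end{equation}

\textbf{Step 2. The vorticity equation.} The operator $\mathcal B=u_3\partial_3+\frac12\partial_3u_3$ is skew-symmetric on $L^2_v$ for each $x_h$. Taking the curl of \eqref{sys} gives
\begin{equation}\label{weq}
w_t+\mathcal Bw-\Delta_hw=f+\dv_hF,\qquad F=\mathsf J(g\nabla_h\omega),
\end{equation}
where
\begin{align*}
f={}&\mathsf J\big(-u_h\cdot\nabla_h\omega+\omega_h\cdot\nabla_hu+\omega_3\partial_3u-\omega\dv u+\nabla g\times\cL u-\nabla_hg\cdot\nabla_h\omega\big)\\
&-[\mathsf J,u_3]\partial_3\omega+\tfrac12(\partial_3u_3)w .
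\end{align*}
The space $H^{r-1}_v=H^{r-1}(\R_{x_3})$ is an algebra. For $a,b\in\R$, separating the cases $|a-b|\le|b|/2$ and $|a-b|>|b|/2$ gives
\[
|\jb a^{r-1}-\jb b^{r-1}||b|\lesssim|a-b|(\jb{a-b}^{r-1}+\jb b^{r-1}).
\]
Hence $\|[\mathsf J,u_3]\partial_3\omega\|_{L^2_v}\lesssim\|\partial_3u_3\|_{H^{r-1}_v}\|\omega\|_{H^{r-1}_v}$. Note that $\omega_3$ involves only horizontal derivatives. So in every product above, one factor is $O(E_r)$ and the other is $O(D_r)$ in $L^2_hH^{r-1}_v$. Therefore
\begin{equation}\label{fF}
\|(f,F,(\partial_3u_3)w)\|_{L^1_hL^2_v}\lesssim E_rD_r .
\end{equation}

\textbf{Step 3. Case (a).} Since $r+1<s$, interpolation and Lemma \ref{first} give $\|u\|_{H^{r+1}}\lesssim\jb t^{-\epsilon}$ for some $\epsilon>0$. Thus
\[
\|u_3\partial_3w\|_{L^2_vL^1_h}\lesssim(\|\chi u_3\|_\cX+D_r)\jb t^{-\epsilon}.
\]
The first term is integrable by \eqref{int}. Duhamel's formula for $e^{t\Delta_h}$ and \eqref{fF} now give \eqref{wgoal}.

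\textbf{Step 4. Case (b).} We bound $\|w(t)\|_{L^1_hL^2_v}$ by duality. Let $\varphi$ solve
\[
\varphi_\tau+\mathcal B\varphi+\Delta_h\varphi=0\ \text{ on }[0,t],\qquad\varphi(t)\in C_c^\infty,\quad\|\varphi(t)\|_{L^\infty_hL^2_v}\le1 .
\]
By \eqref{p1} and \eqref{p2}, $\|\partial_3u_3\|_{L^\infty}\lesssim D_r$ and $\|\varphi\,\partial_3^2u_3\|\lesssim D_r\|(\varphi,\nabla_h\varphi)\|$. The energy method therefore gives a solution with $\varphi,\partial_3\varphi\in L^\infty_\tau L^2$. It then has $\varphi_\tau,\Delta_h\varphi\in L^2_\tau L^2$, which justifies the computations below.

The function $N=\int|\varphi|^2\dd x_3$ satisfies
\[
N_\tau+\Delta_hN=2\int|\nabla_h\varphi|^2\dd x_3 .
\]
Hence $N\le1$ by the maximum principle. For $i\in\mathbb Z^2$ let $Q_i=i+[0,1]^2$, and let $\psi_i(x_h)\ge0$ be translates of a fixed smooth cutoff, with $\psi_i=1$ on $Q_i$. Testing the equation for $N$ against $\psi_i$ gives $\|\nabla_h\varphi\|_{L^2(I_n\times Q_i\times\R)}\lesssim1$. Pairing \eqref{weq} with $\varphi$, we obtain
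\begin{equation}\label{dual}
\|w(t)\|_{L^1_hL^2_v}\lesssim\|w(0)\|_{L^1_hL^2_v}+\int_0^t\|f\|_{L^1_hL^2_v}\dd\tau+\sum_{n<t}\sum_i\|F\|_{L^2(I_n\times Q_i\times\R)} .
\end{equation}

It remains to estimate the last sum. The trace theorem $H^r(\R^3)\to H^{r-1}(\R)$ and the composition estimate give $\sup_{x_h\in Q_i}\|g\|_{H^{r-1}_v}\lesssim\|\psi_iq\|_{H^r}$. Moreover,
\[
(\partial_t+u\cdot\nabla)(\psi_iq)=-\psi_i\dv u+q\,u_h\cdot\nabla_h\psi_i .
\]
By \eqref{tr} and Gronwall's inequality,
\[
\sup_{I_n}\|\psi_iq\|_{H^r}\lesssim\|\psi_iq(n)\|_{H^r}+\int_{I_n}\big(\|\psi_i\dv u\|_{H^r}+\|q\,u_h\cdot\nabla_h\psi_i\|_{H^r}\big)\dd\tau .
\]
We have $\sum_i\|\psi_ih\|_{H^r}^2\lesssim\|h\|_{H^r}^2$, and likewise for $\nabla_h\psi_i$. This is clear for integer $r$ and follows in general by interpolation. Cauchy--Schwarz in $i$ therefore yields
\[
\sum_i\|F\|_{L^2(I_n\times Q_i\times\R)}\lesssim\Big(\sup_{I_n}E_r+\|D_r\|_{L^2(I_n)}\Big)\|D_r\|_{L^2(I_n)} .
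\]
Since $D_r\in L^2(0,\infty)$, the estimates \eqref{dual} and \eqref{fF} give \eqref{wgoal}.
\end{proof}

\subsection{Estimates of the horizontal derivatives}\label{ss3}

\begin{lemma}\label{hor}
Let $E(t)$ and $D(t)$ denote $E_r$ and $D_r$ computed with $\ell=\jb t^{1/2}$. Then
\[
E(t)+\|D\|_{L^2(J_t)}\lesssim\jb t^{-1/2}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{vert}, $\|U\|_{H^r}^2\le C_1/t$. Until the last sentence of this proof, the other constants do not depend on the data.

For $t\ge t_0$ take $\ell^2=1+\epsilon(t-t_0)$. Differentiating the symbols gives $|\partial\cE_r/\partial(\ell^2)|\lesssim D_r^2$. Also $\cE_r\lesssim\|U\|_{H^r}^2+\ell^2D_r^2$. By \eqref{en}, there is $c_1>0$ such that, for small $\epsilon$ and as long as $\ell^2\cE_r\le c_1$,
\[
\tfrac{\mathrm d}{\mathrm dt}(\ell^4\cE_r)+c\ell^4D_r^2\le C\epsilon\ell^2\|U\|_{H^r}^2\le CC_1\epsilon(t_0^{-1}+\epsilon).
\]
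Since $\cE_r(t_0)\le CC_1/t_0$, integration gives
\[
\ell^4\cE_r+c\int_{t_0}^t\ell^4D_r^2\dd\tau\le CC_1(t_0^{-1}+\epsilon)\ell^2 .
\]
Choose $t_0$ large and $\epsilon$ small, so that $CC_1(t_0^{-1}+\epsilon)\le c_1/2$. By continuity the estimate holds for all $t\ge t_0$. This proves the lemma, because $\ell^2\sim\jb t$ there and Theorem \ref{thm1} covers $[0,t_0]$.
\end{proof}

From now on $\ell=\jb t^{1/2}$ in the norms $\|\cdot\|_\sigma$. By \eqref{Rest},
\begin{equation}\label{Rdec}
\|R\|_{r-1}+\|\dv_h(u_3u_h)\|_{r-1}\lesssim\jb t^{-1}D .
\end{equation}

\begin{lemma}\label{u3}
Let $M=\jb{\ell\Lambda_h}$. Then $\|W\|+\|M^ru_3\|\lesssim\jb t^{-3/4}$. If $r>2$, then also $\|\chi\nabla_hv_3\|_{L^\infty}\lesssim\jb t^{-2}$.
\end{lemma}

\begin{proof}
Let $t\ge2$ and $U^\flat=G(t)U_0+\int_0^{t/2}G(t-\tau)R\dd\tau$. Denote its acoustic and solenoidal parts by $W^\flat$ and $v^\flat$. Since $U_0\in L^1$ and $R\in L^1_tL^1_x$, the bounds \eqref{l1} and \eqref{ker} give
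\begin{equation}\label{flat}
|\cF(\chi W^\flat)|\lesssim e^{-ct|\xi|^2},\qquad|\hat v^\flat_3|\lesssim\frac{|\xi_h|}{|\xi|}e^{-t|\xi_h|^2/2},\qquad|\tilde v_3^\flat|\lesssim|\xi_h|e^{-t|\xi_h|^2/2}.
\end{equation}
Also $W^\flat=G(t/2)W(t/2)$, so $\|(1-\chi)W^\flat\|_{H^r}\lesssim e^{-ct}$. Using $\int|\xi_h|^2|\xi|^{-2}\dd\xi_3=\pi|\xi_h|$, we get
\[
\|M^r(W^\flat,v_3^\flat)\|\lesssim t^{-3/4},\qquad\|\nabla_hv_3^\flat\|_{L^\infty}\lesssim t^{-2}.
\]

We now estimate the remaining terms of \eqref{Du}. By \eqref{Rdec}, $\|W-W^\flat\|\le\int_{t/2}^t\|R\|\dd\tau\lesssim t^{-1}$. Next, $\|M^rh\|\le\|M^{r-1}h\|+\ell\|\nabla_hM^{r-1}h\|$. So by \eqref{l2} and \eqref{Rdec}, the integrals over $[t/2,t]$ contribute at most
\[
Ct^{1/2}\cdot t^{-1}\|D\|_{L^2(J_t)}\lesssim t^{-1}
\]
to $\|M^ru_3\|$ and to $\|M^rv_3\|$. Finally, by Lemma \ref{first},
\[
\Big\|M^r\int_0^{t/2}e^{(t-\tau)\Delta_h}\dv_h(u_3u_h)\dd\tau\Big\|\lesssim t^{-1}\int_0^\infty\|u_3u_h\|_{L^2_vL^1_h}\dd\tau\lesssim t^{-1}.
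\]
This proves the first assertion, and shows that $\|M^r(v_3-v_3^\flat)\|\lesssim t^{-1}$. If $r>2$, Cauchy--Schwarz in $\xi$ gives $\|\chi\nabla_hh\|_{L^\infty}\lesssim\ell^{-2}\|M^rh\|$, and the second assertion follows.
\end{proof}

\subsection{Estimates of the density and the divergence}

The field $\QQ u\cdot\nabla v-v\cdot\nabla\QQ u+v\dv u$ is divergence free. Hence
\begin{equation}\label{Rp}
\QQ S_2=\QQ(R'-v\cdot\nabla v),\qquad R'=-(u+v)\cdot\nabla\QQ u+v\dv u-\Phi'(q)\nabla q+g\cL u .
\end{equation}
Put $k_*=5/2$ if $r\le5/2$, and $k_*=7/2$ if $r>5/2$. Let $\gamma=\frac34+\frac{k_*}2\in\{2,\frac52\}$.

\begin{lemma}\label{press}
We have $\|\Lambda^{k_*-5/2}\chi\QQ(v\cdot\nabla v)\|+\|(1-\chi)\QQ(v\cdot\nabla v)\|_{H^{r-1}}\lesssim\jb t^{-\gamma}$.
\end{lemma}

\begin{proof}
By Lemma \ref{hor}, $\|\nabla_h^jv\|_{r-j}\lesssim\ell^{-1-j}$. The field $v\cdot\nabla v-V[v]$ is a sum of products of $v$ and $\nabla_hv$. Thus \eqref{p3} gives $\|\QQ(v\cdot\nabla v)\|_{H^{r-1}}\lesssim\ell^{-4}$, which settles the case $r\le5/2$.

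For $r>5/2$ it suffices to show that
\begin{equation}\label{Xi}
\Xi:=\dv(v\cdot\nabla v)=\sum_{i,j\le2}\partial_iv_j\partial_jv_i+(\dv_hv_h)^2+2\partial_3v_h\cdot\nabla_hv_3
\end{equation}
is $O(\ell^{-5})$ in $H^{r-2}$. By \eqref{p3} with both indices equal to $r-1$, we have $\|fh\|_{r-2}\lesssim\ell^{-1}\|f\|_{r-1}\|h\|_{r-2}$. This handles the first two terms. It also handles $\partial_3v_h\cdot(1-\chi)\nabla_hv_3$, since
\[
\|(1-\chi)\nabla_hv_3\|_{r-2}\lesssim\|\nabla_h^2v\|_{r-2}\lesssim\ell^{-3}.
\]
Finally, by Lemma \ref{u3} and Bernstein's inequality, all derivatives of $\chi\nabla_hv_3$ are $O(\ell^{-4})$ in $L^\infty$, while $\|\partial_3v\|_{H^{r-2}}\lesssim\ell^{-1}$.
\end{proof}

\begin{lemma}\label{ac}
We have $Y(t):=\|\Lambda^{k_*}\chi W\|+\|(1-\chi)W\|_{H^r}\lesssim\jb t^{-\gamma}$.
\end{lemma}

\begin{proof}
Fix $t_1<\infty$. For $t\le t_1$ put
\[
\bar Y=1+\sup_{\tau\le t_1}\jb\tau^\gamma Y(\tau),\qquad a=\jb t^{\frac12-\gamma}\bar Y^{\frac34},\qquad b=E+D,\qquad\Theta=\|(1-\chi)\dv u\|_{H^r}.
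\]
By Lemma \ref{hor}, $\|b\|_{L^2(t,t+1)}\lesssim\jb t^{-1/2}$. The constants below do not depend on $t_1$.

\textbf{Step 1. The source terms.} For $0<k<k_*$, splitting the frequencies at a suitable radius and using $\|W\|\lesssim\jb t^{-3/4}$ gives
\[
\|\Lambda^k\chi W\|+\||\xi|^{k-\frac32}\cF(\chi W)\|_{L^1}\lesssim\jb t^{-\frac34-\frac k2}\bar Y^{k/k_*}.
\]
We use this with $k=3/2$ and $k=k_*-1$. In both cases $k/k_*\le3/4$. Also $Y\lesssim\jb t^{-1/2}$, so $Y\lesssim\jb t^{-1/8}(\jb t^{-\gamma}\bar Y)^{3/4}\le a$. Therefore
\begin{equation}\label{itp}
\|\cF(\nabla\chi W)\|_{L^1}+\|\Lambda^{r+1}\chi W\|+Y\lesssim a,\qquad\|W\|_{L^\infty}+\|\Lambda^rW\|\lesssim\jb t^{-\frac32}\bar Y^{\frac34}.
\end{equation}
Now apply \eqref{KP}. For any $h\in H^r$ we get
\[
\|h\nabla W\|_{H^{r-1}}+\|h\nabla^2\chi W\|_{H^{r-1}}\lesssim a\|h\|_{H^r},
\]
where the $L^\infty$ norm falls on the derivative of $\chi W$ for the low frequencies of $W$, and on $h$ for the high ones. Since $\|\Delta_hu\|_{H^{r-1}}\lesssim\ell^{-1}D$, we also get $\|g\Delta_hu\|_{H^{r-1}}\lesssim\jb t^{-2}\bar Y^{3/4}D\le aD$. The one remaining term of $R'$ is $\nu g\nabla(1-\chi)\dv u$, and we conclude that
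\begin{equation}\label{src}
\|(S_1,R')\|_{H^{r-1}}\lesssim ab+\jb t^{-\frac12}\Theta .
\end{equation}

\textbf{Step 2. High frequencies.} Let $m=(1-\chi)\jb\Lambda^r$ and
\[
\cH=\|mW\|^2+\kappa(m\jb\Lambda^{-2}u,m\nabla q)\sim\|mW\|^2 .
\]
Since $m$ is supported in $|\xi|\ge1$, the computation of Lemma \ref{energy}, applied to the equations for $W$, gives
\[
\cH'+c(\cH+\Theta^2)\lesssim\|(1-\chi)(S_1,\QQ S_2)\|_{H^{r-1}}(\cH^{\frac12}+\Theta)+\big(\|[m,u]\cdot\nabla q\|+\|\dv u\|_{L^\infty}Y\big)\cH^{\frac12}.
\]
The last bracket is $O(ab)$. Indeed, use \eqref{com} with $\ell=1$ and \eqref{itp} for $\chi q$, and \eqref{tr} for $(1-\chi)q$. The term $\jb t^{-1/2}\Theta$ in \eqref{src} is absorbed after a time that does not depend on $t_1$. From that time on, \eqref{Rp} and Lemma \ref{press} give
\[
\cH'+c(\cH+\Theta^2)\lesssim a^2b^2+\jb t^{-2\gamma}.
\]
Integrating, and using Theorem \ref{thm1} for earlier times, we find
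\[
\cH(t)^{\frac12}+\|\Theta\|_{L^2(\max\{t-1,0\},t)}\lesssim\jb t^{-\gamma}\bar Y^{\frac34}.
\]

\textbf{Step 3. Low frequencies.} By \eqref{flat}, \eqref{l1}, Lemma \ref{press}, \eqref{src} and Step 2,
\[
\|\Lambda^{k_*}\chi W(t)\|\lesssim\jb t^{-\gamma}+\int_{t/2}^t\jb{t-\tau}^{-\frac54}\big(\jb\tau^{-\gamma}+ab+\Theta\big)\dd\tau\lesssim\jb t^{-\gamma}\bar Y^{\frac34}.
\]
Steps 2 and 3 give $\bar Y\lesssim\bar Y^{3/4}$, so $\bar Y$ is bounded independently of $t_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Lemma \ref{hor} gives \eqref{r1}, and Lemma \ref{u3} gives \eqref{r2}. Interpolating between Lemmas \ref{u3} and \ref{ac}, we get $\|\Lambda^kW\|\lesssim\jb t^{-\min\{3/4+k/2,\gamma\}}$ for $k\le r$. This is \eqref{r3}, because $\frac34+\frac k2\le2$ when $k\le r\le5/2$. \qed

\section{Optimality of the decay rates}\label{s6}

We now prove Theorem \ref{thm3}.

\subsection{The linear rates}
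We have $\|S\|_{L^1}\lesssim\|U\|\|\cG\|+\|u_3\|\|\partial_3u\|$. This is integrable in time by \eqref{int}, \eqref{r1} and \eqref{r2}. Hence $\hat U$ is uniformly bounded, and
\[
U_\infty=(q_\infty,u_\infty):=U_0+\int_0^\infty S\dd\tau\in L^1 .
\]
The quantity $H=(\rho-1-q,(\rho-1)u)$ is $O(|U|^2)$, so it tends to zero in $L^1$. It satisfies
\[
H_t+S=-\big(\dv((\rho-1)u),\ \dv(\rho u\otimes u)+\nabla(P(\rho)-P(1)-q)\big),
\]
and the fluxes on the right are also $O(|U|^2)$. Integrating in $x$ and $t$, we obtain
\[
\int U_\infty\dd x=(\mathcal M,\mathcal J):=\int(\rho_0-1,\rho_0u_0)\dd x .
\]
Let $\fm(x_3)=\int u_{\infty,h}\dd x_h$. Its integral is $\mathcal J_h\ne0$, so $\fm\neq0$.

Fix $\eta_h\in\R^2$ and $\xi_3\ne0$. Duhamel's formula, \eqref{l1} and dominated convergence give
\begin{equation}\label{lim1}
\hat W(t,\eta_h/\sqrt t,\xi_3)\to0,\qquad\hat v(t,\eta_h/\sqrt t,\xi_3)\to e^{-|\eta_h|^2}(\hat\fm(\xi_3),0).
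\end{equation}
Fatou's lemma yields the lower bound in \eqref{r1}.

Next fix $\eta\in\R^3\setminus\{0\}$. We have $|\hat G(t-\tau,\xi)-\hat G(t,\xi)|\le|I-\hat G(\tau,\xi)|$, which tends to zero with $\xi$ for each $\tau$. Dominated convergence gives
\[
\hat U(t,\eta/\sqrt t)-\hat G(t,\eta/\sqrt t)(\mathcal M,\mathcal J)\to0 .
\]
By \eqref{l4} and the Riemann--Lebesgue lemma, the following limits hold weakly-$*$ in $L^\infty_\eta$, with all functions evaluated at $(t,\eta/\sqrt t)$:
\begin{equation}\label{lim2}
\hat W\rightharpoonup0,\qquad|\hat q|^2,\ |\hat d|^2\rightharpoonup\frac{e^{-\alpha(\eta)}}2\Big(\mathcal M^2+\frac{(\eta\cdot\mathcal J)^2}{|\eta|^2}\Big),\qquad\hat u_3\rightharpoonup e^{-|\eta_h|^2}\Big(\mathcal J_3-\frac{\eta_3\,\eta\cdot\mathcal J}{|\eta|^2}\Big).
\end{equation}
The last two limits do not vanish identically on $\{1\le|\eta|\le2\}$. Restricting Plancherel's formula to this set gives the lower bound in \eqref{r2}, and both lower bounds in \eqref{r3} for $k\le7/2$.

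\subsection{The rate $t^{-5/2}$}
Let $r>7/2$. Write $f^{[t]}(y,x_3)=f(\sqrt t\,y,x_3)$ and $\Gamma(y)=(4\pi)^{-1}e^{-|y|^2/4}$. Note that $\|f^{[t]}\|=t^{-1/2}\|f\|$. Unless stated otherwise, functions are evaluated at time $t$.

\textbf{Step 1. The limit of the pressure source.} By Lemma \ref{hor}, $tv^{[t]}$ is bounded in $H^r$. Its Fourier transform is bounded and converges pointwise by \eqref{lim1}. Hence
\begin{equation}\label{strong}
tv^{[t]}\to(\Gamma\fm,0)\quad\text{strongly in }H^1 .
\end{equation}
Let $\fn=\frac12\sgn*\,\fm$. By \eqref{ker} and Duhamel's formula, $\sqrt t\,\tilde v_3(t,\eta_h/\sqrt t,x_3)$ is $O(|\eta_h|)$ and converges pointwise to $e^{-|\eta_h|^2}(\frac12\mathcal J_3|\eta_h|-i\eta_h\cdot\fn(x_3))$. Thus, in distributions,
\[
t^{3/2}v_3^{[t]}\to z:=\tfrac12\mathcal J_3\Lambda_h\Gamma-\fn\cdot\nabla_y\Gamma .
\]
The bounds used in Lemma \ref{press} show that $t^2(\nabla_hv_3)^{[t]}$ is bounded in $L^\infty+L^2$, and that $t^3\Xi^{[t]}$ is bounded in $L^2$. We may therefore pass to the limit in \eqref{Xi}:
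\[
t^3\Xi^{[t]}\rightharpoonup\Xi_\infty:=2(\fm\cdot\nabla_y\Gamma)^2+2\Gamma\,\fm'\cdot\nabla_yz\quad\text{weakly in }L^2 .
\]
The part of $\Xi_\infty$ that is even in $y$ equals
\[
\Gamma^2\big(\tfrac12(\fm\cdot y)^2-\tfrac12(\fm'\cdot y)(\fn\cdot y)+\fm'\cdot\fn\big).
\]
If this vanished, the constant term would give $\fm'\cdot\fn=0$. The trace of the quadratic form would then give $|\fm|^2=0$. Hence $\Xi_\infty\ne0$.

\textbf{Step 2. The other sources.} We claim that $t^3(S_1,R')^{[t]}\rightharpoonup0$ in $L^2$. Substitute $u=v+\QQ u$ in the undifferentiated factors of $S_1$ and $R'$. By Lemmas \ref{hor} and \ref{ac} and by \eqref{itp},
\[
\|W\|_{L^\infty}\|(\nabla W,\cL u)\|+\|v\|_{L^\infty}\|\nabla(1-\chi)W\|\lesssim t^{-11/4}.
\]
The corresponding terms thus tend to zero strongly after rescaling, and only the products of $v$ with $\nabla\chi W$ remain. The function $t^2(\nabla\chi W)^{[t]}$ is bounded by \eqref{itp}. In view of \eqref{strong}, it suffices to show that it tends to zero in distributions. Its pairing with a Schwartz function $\phi$ is a constant multiple of
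\[
\int_{\R^3}\eta\otimes\cF(\chi W)(t,\eta/\sqrt t)\ \overline{\hat\phi(\eta_h,\eta_3/\sqrt t)}\dd\eta .
\]
By Cauchy--Schwarz, the region $|\eta|\ge\lambda$ contributes at most $C\lambda^{-1}t^{5/2}\|\Lambda^{7/2}\chi W\|\lesssim\lambda^{-1}$. The integral over $|\eta|\le\lambda$ tends to zero by \eqref{lim2}. This proves the claim.

\textbf{Step 3. Conclusion.} By \eqref{Rp},
\[
\binom{\hat q}{\hat d}(t)=e^{tB/2}\binom{\hat q}{\hat d}(t/2)+\int_0^{t/2}e^{\tau B}\binom{\hat S_1}{|\xi|^{-1}(i\xi\cdot\hat R'-\hat\Xi)}(t-\tau)\dd\tau .
\]
Choose a compact set $\Omega\subset\{(\eta_h,\xi_3):\xi_3\ne0\}$ with $\|\hat\Xi_\infty\|_{L^2(\Omega)}>0$. Evaluate the formula at $\xi=(\eta_h/\sqrt t,\xi_3)$ and multiply it by $t^2$. On $\Omega$, the matrix $e^{\tau B}$ is $O(e^{-c\tau})$ and converges uniformly to $e^{\tau B(0,\xi_3)}$. The rescaled sources are bounded in $L^2(\Omega)$, uniformly for $\tau\le t/2$. For each fixed $\tau$ they have the weak limits found in Steps 1 and 2, because $(t-\tau)/t\to1$. By dominated convergence in $\tau$,
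\[
t^2\binom{\hat q}{\hat d}(t,\eta_h/\sqrt t,\xi_3)\rightharpoonup B(0,\xi_3)^{-1}\binom0{|\xi_3|^{-1}\hat\Xi_\infty}=\binom{\xi_3^{-2}\,\hat\Xi_\infty}0\quad\text{in }L^2(\Omega).
\]
Weak lower semicontinuity of the norm now gives, for every $k\le r$,
\[
\liminf_{t\to\infty}t^{5/2}\|\Lambda_3^kq(t)\|\gtrsim\big\||\xi_3|^{k-2}\hat\Xi_\infty\big\|_{L^2(\Omega)}>0 .
\]
This completes the proof of Theorem \ref{thm3}. \qed

\end{document}
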